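\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Short Proofs of Disorder Chaos in Short-Range,\\ Diluted, and L\'evy Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim, and Sen \cite{CKS} proved site disorder chaos in the mixed even $p$-spin short-range model, the diluted mixed $p$-spin model, and the L\'evy model. We give short proofs of all three theorems. A two-spin correlation changes sign when the disorder is negated on a cut separating the two spins, so the Poincar\'e inequality applies on every such cut. Nested cuts settle the short-range model, and one cut together with hypercontractivity settles the L\'evy model. The diluted model reduces to a Curie-Weiss average. No Hermite expansion, exploration process, or free energy interpolation is needed. The arguments also improve the exponent in the diluted model and extend the L\'evy result from stable index $\alpha\in(1,2)$ to $\alpha\in(0,2)$.
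\end{abstract}

\section{Introduction and Main Results}

A spin glass is chaotic in disorder if a slight change of its couplings makes typical spin configurations nearly orthogonal to the original ones. This was predicted by Fisher-Huse \cite{FH} and Bray-Moore \cite{BM}. For the ground state of the Edwards-Anderson (EA) model \cite{EA}, it was proved by Chatterjee \cite{Cha23}, who showed that the Hermite expansion of the product of two distant spins has no terms of low degree. In the diluted setting, Chen-Panchenko \cite{CP} had earlier treated even interactions with large connectivity.

Chen-Kim-Sen \cite{CKS} extended Chatterjee's method and obtained polynomial bounds on the overlap in three models. For even short-range interactions, they derive an identity for the Hermite coefficients and study the connected components of the support of each coefficient. For the diluted model, they add an exploration process, with first and second moment estimates, to rule out short cycles. For the L\'evy model of Cizeau-Bouchaud \cite{CB}, they interpolate a coupled free energy after truncating and smoothing the disorder, and then pass from large to small perturbations by log-convexity.

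The purpose of this paper is to reprove these three theorems more simply. We keep the gauge symmetry on which \cite{Cha23,CKS} rest, but apply it to the correlation function itself. The main observation, Lemma \ref{lem:blocks}, is that a function which is odd in each of $m$ disjoint blocks of coordinates relaxes at $m$ times the spectral gap. In the short-range model, the boundaries of the balls around $i$ supply $d(i,j)$ such blocks for $\la\sigma_i\sigma_j\ra$, and this is the whole proof. The other two models take less than a page each. The outside results we use are textbook ones: the Gaussian Poincar\'e and Efron-Stein inequalities and, for the L\'evy model only, Gaussian hypercontractivity and Karamata's theorem.

\subsection{Mixed Even $p$-spin Short-Range Model}

Fix $\Delta\ge2$ and let $E$ be a family of subsets of $[N]$, called edges, with sizes between $2$ and $\Delta$. Two vertices are adjacent if some edge contains both. Write $d$ for the resulting distance, which may be infinite, and $B_r(i)=\{j:d(i,j)\le r\}$. Given odd measurable functions $\rho_2,\dots,\rho_\Delta$ and i.i.d.\ standard Gaussians $J=(J_e)_{e\in E}$, set
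\begin{equation}\label{eq:H}
H_J(\sigma)=\sum_{e\in E}\rho_{|e|}(J_e)\,\sigma_e,\qquad \sigma_e=\prod_{v\in e}\sigma_v,\qquad \sigma\in\{\pm1\}^N.
\end{equation}
Every symmetric coupling distribution arises in this way. The Gibbs measure $G_J$ is proportional to $e^{\beta H_J}$ if $\beta<\infty$, and is uniform on the maximizers of $H_J$ if $\beta=\infty$. Its expectation is denoted by $\la\cdot\ra_J$.

\begin{definition}[Perturbations]
Let $t\ge0$ and let $J'$ be an independent copy of $J$. The \emph{continuous perturbation} is $J(t)=e^{-t}J+\sqrt{1-e^{-2t}}J'$. In the \emph{discrete perturbation}, independently for each $e$, we set $J_e(t)=J_e$ with probability $e^{-t}$ and $J_e(t)=J'_e$ otherwise.
\end{definition}

Let $\la\cdot\ra_t$ be the average over $(\sigma,\tau)\sim G_J\otimes G_{J(t)}$, and let $R(\sigma,\tau)=N^{-1}\sum_i\sigma_i\tau_i$ be the site overlap. The first result is \cite[Theorem 1.3]{CKS}.

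\begin{theorem}\label{thm:short}
Suppose that every edge has even size. For both perturbations and all $\beta\in[0,\infty]$, $t\ge0$, and integers $r\ge0$,
\begin{equation}\label{eq:general}
\e\la R(\sigma,\tau)^2\ra_t\le\frac1N\max_{i\in[N]}|B_r(i)|+e^{-tr}.
\end{equation}
Moreover, the following hold for $t>0$.
\begin{enumerate}
\item If $A,\theta>0$ and $|B_r(i)|\le Ar^\theta$ for all $i$ and all integers $r\ge1$, then
\[
\e\la R(\sigma,\tau)^2\ra_t\le\frac1N+\frac{A\,\Gamma(\theta+1)}{Nt^\theta}.
\]
\item If $A>0$, $\gamma>1$, and $|B_r(i)|\le A\gamma^r$ for all $i$ and all integers $r\ge1$, then
\[
\e\la R(\sigma,\tau)^2\ra_t\le\frac{A\gamma+1}{N^{t/(t+\log\gamma)}}.
\]
\end{enumerate}
\end{theorem}

\subsection{Diluted Mixed $p$-spin Model}

Now let $E$ be random and independent of the disorder. For $2\le p\le\Delta$, each $p$-subset of $[N]$ belongs to $E$ independently with probability $\alpha_pN/\binom Np$, where $\alpha_p\ge0$ is fixed. Odd values of $p$ are allowed. The Hamiltonian is again \eqref{eq:H}, and $\e$ also averages over $E$. Put
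\[
\lambda=\sum_{2\le p\le\Delta}p(p-1)\alpha_p .
\]

\begin{theorem}\label{thm:diluted}
Assume $\lambda>1$ and let $C=\exp(1+3/(2\log\lambda))$. For both perturbations and all $\beta\in[0,\infty]$ and $t\ge0$,
\[
\e\la R(\sigma,\tau)^2\ra_t\le\frac{C}{N^{t/(t+\log\lambda)}}.
\]
\end{theorem}

\begin{remark}
This implies \cite[Theorem 1.5]{CKS}, where the exponent is $t/(t+2\log\lambda)$. In particular, the loss of a factor $2$ discussed in \cite[Remark 1.6]{CKS} can be avoided.
\end{remark}

\subsection{L\'evy Model}

Let $0<\alpha<2$, and let $X$ be symmetric with $\p(|X|>x)=x^{-\alpha}L(x)$, where $L$ is slowly varying at infinity. Take a non-decreasing function $\rho$ that maps the standard Gaussian law to the law of $X$. With i.i.d.\ standard Gaussians $(J_{kl})$, the Hamiltonian is
\[
H_J(\sigma)=\frac1{a_N}\sum_{k,l=1}^N\rho(J_{kl})\sigma_k\sigma_l,\qquad a_N=\inf\{x>0:\p(|X|>x)\le1/N\}.
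\]
The model is defined whenever $a_N>0$.

\begin{theorem}\label{thm:levy}
Consider the continuous perturbation. Let $0<\alpha<2$, $0\le\beta<\infty$, and $0<\eps<2/\alpha-1$. There is a constant $K$, depending only on $\beta$, $\eps$, and the law of $X$, such that for all $N$ and $t\ge0$,
\begin{equation}\label{eq:levy}
\e\la R(\sigma,\tau)^2\ra_t\le\frac{K}{N^{\min(\frac2\alpha-1-\eps,\ \tanh(t/2))}}.
\end{equation}
If $1<\alpha<2$ and $c=1/|\log(\alpha-1)|$, the exponent is at least $(\frac2\alpha-1-\eps)\min(1,ct)$.
\end{theorem}

\begin{remark}
The last sentence gives \cite[Theorem 1.7]{CKS}. The range $0<\alpha\le1$ is listed as an open problem in \cite[Section 1.5]{CKS}.
\end{remark}

\subsection{Related Results}

The gauge identity \eqref{eq:gauge} is classical \cite{Tou}, and its use for disorder chaos is due to Chatterjee \cite{Cha23}. The pairwise bound \eqref{eq:pair} appears in \cite{Cha23} for the EA ground state and in \cite{CKS} for even hypergraphs; only its proof is new here. Our count of disjoint cuts is in the spirit of the Nash-Williams inequality \cite{NW}. Finer information on the Hermite spectrum of the EA model was obtained by Basu Roy Chowdhury-Ganguly \cite{BG}.

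The parity constraint in Section \ref{sec:diluted} is a basis-free form of \cite[Lemma 2.2]{CKS}. Writing a sum over such edge sets as a spin average is the usual high-temperature expansion; see \cite{ALR} for its role in spin glasses and \cite{Wu} for a recent use. Averages of Curie-Weiss type are familiar from the high-temperature analysis of diluted models \cite{GT}. The combination of influences and hypercontractivity in Section \ref{sec:levy} goes back to Kahn-Kalai-Linial \cite{KKL} and Talagrand \cite{Tal}; see \cite{Cha14} for its Gaussian form. Hypercontractivity also enters the proof in \cite{CKS}, where it controls the interpolation of the free energy.

\subsection{Open Problems}

We do not address two other questions raised in \cite{CKS}: deterministic hypergraphs with edges of odd size, and the discrete perturbation of the L\'evy model. For the latter, the obstacle to our argument is that \eqref{eq:hyper} fails for resampling.

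\section{Preliminaries}

\subsection{The Noise Semigroup}

Norms of functions on $\mathbb R^E$ refer to the standard Gaussian measure. For either perturbation, the operators $P_tf(x)=\e[f(J(t))\mid J=x]$ form a self-adjoint Markov semigroup. Hence, with $\phi_{ij}(J)=\la\sigma_i\sigma_j\ra_J$ and $E$ fixed,
\begin{equation}\label{eq:overlap}
\e\la R(\sigma,\tau)^2\ra_t=\frac1{N^2}\sum_{i,j}\e\,\phi_{ij}(J)\phi_{ij}(J(t))=\frac1{N^2}\sum_{i,j}\|P_{t/2}\phi_{ij}\|_2^2 .
\end{equation}
Let $\e_e$ integrate out the coordinate $e$. The Gaussian Poincar\'e and Efron-Stein inequalities \cite[Theorems 3.20 and 3.1]{BLM} state, in any dimension, that
\[
\Var g\le\e|\nabla g|^2\qquad\text{and}\qquad\Var g\le\sum_e\|g-\e_eg\|_2^2 .
\]
For $g=P_tf$, the right-hand sides equal $-\frac12\frac{d}{dt}\Var(P_tf)$ under the continuous and the discrete perturbation, respectively. Integrating gives the standard spectral gap bound
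\begin{equation}\label{eq:gap}
\|P_tf\|_2\le e^{-t}\|f\|_2\qquad\text{whenever }\e f=0 .
\end{equation}

\subsection{Cuts and Odd Functions}

Call $f:\mathbb R^E\to\mathbb R$ \emph{odd in} $F\subseteq E$ if it changes sign when all coordinates in $F$ are negated simultaneously. Such a function has mean zero in the coordinates of $F$, whatever the values of the others. Both perturbations commute with sign changes of coordinates, so they preserve this property.

\begin{lemma}\label{lem:blocks}
If $f\in L^2$ is odd in each of the pairwise disjoint sets $F_1,\dots,F_m\subseteq E$, then $\|P_tf\|_2\le e^{-mt}\|f\|_2$.
\end{lemma}

\begin{proof}
Let $P_t^F$ perturb only the coordinates in $F$. If $g$ is odd in $F$, then \eqref{eq:gap}, applied with the other coordinates fixed, gives $\|P_t^Fg\|_2\le e^{-t}\|g\|_2$. Now write $P_t=P_t^{F_0}P_t^{F_1}\cdots P_t^{F_m}$, where $F_0$ consists of the remaining edges. Each factor preserves oddness in every $F_k$. Thus each of $P_t^{F_1},\dots,P_t^{F_m}$ contributes a factor $e^{-t}$, and $P_t^{F_0}$ is a contraction.
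\end{proof}

For $\eta\in\{\pm1\}^N$, put $J^\eta=(\eta_eJ_e)_{e\in E}$, where $\eta_e=\prod_{v\in e}\eta_v$. Since the functions $\rho_p$ are odd, $H_{J^\eta}(\eta\sigma)=H_J(\sigma)$, with $\eta\sigma$ the coordinatewise product. So for every $\beta\in[0,\infty]$ we have the gauge identity
\begin{equation}\label{eq:gauge}
\phi_{ij}(J^\eta)=\eta_i\eta_j\,\phi_{ij}(J).
\end{equation}
The \emph{cut} of $U\subseteq[N]$ is $\partial U=\{e\in E:|e\cap U|\text{ is odd}\}$. Taking $\eta=-1$ exactly on $U$ shows that
\begin{equation}\label{eq:cut}
\phi_{ij}\text{ is odd in }\partial U\text{ whenever }i\in U\text{ and }j\notin U.
\end{equation}

\section{Proof of Theorem \ref{thm:short}}

An edge $e\in\partial B_k(i)$ has even size, so it has a vertex inside $B_k(i)$ and a vertex outside. As its vertices are mutually adjacent, $\min_{v\in e}d(i,v)=k$. The cuts $\partial B_k(i)$, $k\ge0$, are therefore disjoint. By \eqref{eq:cut}, $\phi_{ij}$ is odd in those with $k<d(i,j)$. Since $|\phi_{ij}|\le1$, Lemma \ref{lem:blocks} gives, for $t>0$,
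\begin{equation}\label{eq:pair}
\|P_{t/2}\phi_{ij}\|_2^2\le e^{-td(i,j)} .
\end{equation}

It remains to sum \eqref{eq:pair} in \eqref{eq:overlap}. Splitting according to whether $d(i,j)\le r$ proves \eqref{eq:general}, which is trivial for $t=0$. Under polynomial growth,
\[
\sum_{j\ne i}e^{-td(i,j)}=\int_1^\infty te^{-ts}\,\bigl|\{j\neq i:d(i,j)\le s\}\bigr|\,ds\le A\int_0^\infty te^{-ts}s^\theta\,ds=\frac{A\,\Gamma(\theta+1)}{t^\theta},
\]
which gives item 1. For item 2, take $r=1+\lfloor\log N/(t+\log\gamma)\rfloor$ in \eqref{eq:general}. \qed

\section{Proof of Theorem \ref{thm:diluted}}\label{sec:diluted}

We may assume $t>0$. Set $z=e^{-t}/\lambda$ and $u=t/(t+\log\lambda)$, so that $z,u\in(0,1)$ and $z^u=e^{-t}$.

\medskip\noindent\textbf{Step 1: A fixed hypergraph.}
Splitting $\phi_{ij}$ into its odd and even parts in each coordinate gives $\phi_{ij}=\sum_{S\subseteq E}f_S$, where $f_S$ is odd in each coordinate of $S$ and even in each of the others. Functions of different parity types are orthogonal, and $P_t$ preserves the type. Each $f_S$ is a linear combination of copies of $\phi_{ij}$ with some coordinates negated, so it also satisfies \eqref{eq:gauge}. Hence $f_S=0$ unless $S$ belongs to
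\[
\mathcal S_{ij}=\Bigl\{S\subseteq E:\ \prod_{e\in S}\eta_e=\eta_i\eta_j\text{ for all }\eta\in\{\pm1\}^N\Bigr\}.
\]
Let $W_{ij}=\sum_{S\in\mathcal S_{ij}}z^{|S|}$, so that $e^{-t|S|}\le W_{ij}^u$ for $S\in\mathcal S_{ij}$. Lemma \ref{lem:blocks}, with the singletons of $S$ as blocks, gives
\[
\|P_{t/2}\phi_{ij}\|_2^2\le\sum_{S\in\mathcal S_{ij}}e^{-t|S|}\|f_S\|_2^2\le W_{ij}^u\,\|\phi_{ij}\|_2^2\le W_{ij}^u .
\]
By \eqref{eq:overlap} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\e\la R(\sigma,\tau)^2\ra_t\le\Bigl(\frac1{N^2}\sum_{i,j}\e W_{ij}\Bigr)^u .
\end{equation}

\medskip\noindent\textbf{Step 2: Averaging over the hypergraph.}
Let $\eta$ be uniform on $\{\pm1\}^N$. Expanding the product shows that $W_{ij}=\e_\eta\,\eta_i\eta_j\prod_{e\in E}(1+z\eta_e)$. Let $m=N^{-1}\sum_i\eta_i$, and let $m_p$ be the average of $\eta_e$ over all $p$-subsets $e$ of $[N]$. By independence of the edges and $1+x\le e^x$,
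\[
\frac1{N^2}\sum_{i,j}\e W_{ij}=\e_\eta\,m^2\prod_p\prod_{e\subseteq[N],\,|e|=p}\Bigl(1+\frac{z\alpha_pN}{\binom Np}\eta_e\Bigr)\le\e_\eta\,m^2\exp\Bigl(zN\sum_p\alpha_pm_p\Bigr).
\]
The numbers $m_p$ and $m^p$ are the mean products of $p$ entries of $\eta$ sampled without and with replacement. A repetition occurs with probability at most $\binom p2/N$, so
\[
m_p\le m^p+\frac{p(p-1)}N\le m^2+\frac{p(p-1)}N .
\]
As $\sum_p\alpha_p\le\lambda/2$, the exponent above is at most $e^{-t}Nm^2/2+1$. The even moments of $\sqrt N\,m$ are at most those of a standard Gaussian $g$, as one sees by expanding the powers. Therefore
\[
\frac1{N^2}\sum_{i,j}\e W_{ij}\le\frac eN\,\e\,g^2\exp\Bigl(\frac{e^{-t}g^2}2\Bigr)=\frac eN\,(1-e^{-t})^{-3/2}\le\frac1N\exp\Bigl(1+\frac3{2t}\Bigr),
\]
where we used $(1-e^{-t})^{-1}\le1+1/t\le e^{1/t}$. Insert this in \eqref{eq:jensen}. Since $u\le1$ and $u/t\le1/\log\lambda$, the result is at most $CN^{-u}$. \qed

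\section{Proof of Theorem \ref{thm:levy}}\label{sec:levy}

The non-decreasing functions $\rho(x)$ and $-\rho(-x)$ have the same law under the Gaussian measure, so they agree almost everywhere, and we may take $\rho$ odd. The diagonal terms of $H_J$ do not affect the Gibbs measure. Thus \eqref{eq:overlap} and \eqref{eq:cut} hold with the ordered pairs $(k,l)$, $k\ne l$, as edges. Define $b\in(\alpha,2)$ by $2/b=2/\alpha-\eps$, and let $q=\max(b,1+e^{-t})\in(1,2]$.

We need two classical facts. The first is Nelson's hypercontractive inequality \cite{Nel}: since $q\ge1+e^{-t}$,
\begin{equation}\label{eq:hyper}
\|P_{t/2}f\|_2\le\|f\|_q .
\end{equation}
The second is Karamata's theorem \cite[Proposition 1.5.8]{BGT}: since $b>\alpha$,
\[
\e\min(1,|X|/x)^b=\frac b{x^b}\int_0^xy^{b-1}\p(|X|>y)\,dy\sim\frac b{b-\alpha}\,\p(|X|>x),\qquad x\to\infty.
\]
The left-hand side is at most $1$, so there is $M\ge1$ such that it is at most $M\,\p(|X|>x)$ for all $x>0$. As $q\ge b$ and $\p(|X|>a_N)\le1/N$,
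\begin{equation}\label{eq:tail}
\e\min(1,|X|/a_N)^q\le M/N .
\end{equation}

Fix $i\ne j$, and let $\psi_e$ be the correlation $\la\sigma_i\sigma_j\ra$ in the system with the edge $e$ deleted. The derivative of $\la\sigma_i\sigma_j\ra$ in the coupling of $e$ is $\beta$ times a covariance of two $\pm1$-valued variables. Hence
\[
|\phi_{ij}-\psi_e|\le\min\bigl(2,\beta|\rho(J_e)|/a_N\bigr)\le(2+\beta)\min\bigl(1,|\rho(J_e)|/a_N\bigr).
\]
By \eqref{eq:cut}, $P_{t/2}\phi_{ij}$ is odd in $\partial\{i\}$, which has fewer than $2N$ edges. It therefore has mean zero in these coordinates, and we apply the Efron-Stein inequality to them alone. Among functions that do not depend on $J_e$, the closest in $L^2$ to $P_{t/2}\phi_{ij}$ is $\e_eP_{t/2}\phi_{ij}$, and $P_{t/2}\psi_e$ is another such function. Using \eqref{eq:hyper} and \eqref{eq:tail}, we obtain
\[
\|P_{t/2}\phi_{ij}\|_2^2\le\sum_{e\in\partial\{i\}}\|P_{t/2}(\phi_{ij}-\psi_e)\|_2^2\le\sum_{e\in\partial\{i\}}\|\phi_{ij}-\psi_e\|_q^2\le2(2+\beta)^2M^2N^{1-2/q}.
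\]
The terms $i=j$ contribute $1/N\le N^{1-2/q}$ to \eqref{eq:overlap}. Since $2/q-1=\min(2/\alpha-1-\eps,\tanh(t/2))$, this proves \eqref{eq:levy} with $K=1+2(2+\beta)^2M^2$.

Finally, let $1<\alpha<2$. The function $\tanh(t/2)$ is concave and increasing on $[0,\infty)$, vanishes at $0$, and equals $2/\alpha-1$ at $t=1/c$. So $\tanh(t/2)\ge(2/\alpha-1)\min(1,ct)$, which gives the last assertion. \qed

\end{document}
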